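\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\tp}{{}^t\!}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The theta formula for $8$ points on $\PP^1$]
{A short proof of the theta formula for the inverse period map
of $8$ points on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J15; Secondary 32N15, 11F55}
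\keywords{period map, theta constant, Prym variety, Thomae formula}

\begin{abstract}
Matsumoto and Terasoma used $105$ products of theta constants to invert
the period map of the curves $w^4=\prod_{j=1}^8(z-x_j)$.
In this paper, we derive their theorem from
the Poisson summation formula and Liouville's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\C^8$ be the set of points $x=(x_1,\dots,x_8)$ with distinct
coordinates, and let $C_x$ be the compact Riemann surface of
\[
w^4=\prod_{j=1}^8(z-x_j).
\]
The periods of $dz/w$ form a vector $v(\tilde x)\in\C^6$, which depends on
a point $\tilde x$ over $x$ in the universal covering $\tilde X$.
This vector defines the period map $p:M_{8pts}\to B/\Gamma$.
Here $M_{8pts}$ is the moduli space of eight distinct ordered points on
$\PP^1$, $B$ is the $5$-dimensional complex ball, and $\Gamma$ is the
monodromy group. This is the case $\mu=(1/4)^8$ of the theory of
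Deligne--Mostow \cite{DM} and Terada \cite{T}.

For some smaller families in this theory, the inverse of the period map
was written in theta constants in \cite{S} and \cite{Ma}.
The present case is due to Matsumoto and Terasoma \cite{MT}.
They pull theta functions back to $C_x$ and locate their zeros, and then
use quadratic theta relations and a comparison of theta functions on
$105$ isogenous abelian varieties. Their forms are made more explicit in
\cite{MMN}. The same projective map is obtained from Borcherds' theory,
without the theta expression, in \cite{K} and \cite{FS}.

To state the theorem, let $P(2^4)$ be the set of the $105$ partitions
$r=\{\{j_1,j_2\},\dots,\{j_7,j_8\}\}$ of $\{1,\dots,8\}$ into pairs.
We order each pair in any way and put
$P_r=\prod_{k=1}^4(x_{j_{2k-1}}-x_{j_{2k}})$.
For $r_1=\{\{1,2\},\{3,4\},\{5,6\},\{7,8\}\}$, we take
\[
P_1=(x_1-x_2)(x_3-x_4)(x_5-x_6)(x_7-x_8).
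\]
Every cross-ratio is of the form $\pm P_r/P_{r'}$, so the map
$P=(P_r)_r:M_{8pts}\to\PP^{104}$ is an embedding. It extends to the moduli
space $M_{st}$ of stable $8$-tuples, those in which no four points coincide.
For each $r$, choose a braid whose permutation transforms $P_1$ into $P_r$,
and let $g_r$ be its monodromy matrix.
With Notation \ref{notation} below, we put
\[
\cT^{(2)}_1(v)=\frac{\vartheta_{m_1}(v)^2\,\vartheta_{m_3}(v)^2}{(v,v)^2},
\qquad
\cT^{(2)}_r(v)=\cT^{(2)}_1(g_rv).
\]

\begin{theorem}[Main Theorem; cf.\ {\cite[Theorems 1.1 and 6.4]{MT}}]
\label{main}\leavevmode
\begin{enumerate}
\item
The $105$ functions $\cT^{(2)}_r$ are automorphic forms of weight $4$ for
$\Gamma$. The form $\cT_1^{(2)}$ is a non-zero constant multiple of
$\vartheta_{m_1}\vartheta_{m_2}\vartheta_{m_3}\vartheta_{m_4}/(v,v)^2$.
\item
There is a constant $c\ne0$ such that
$\cT^{(2)}_r(v(\tilde x))=c\,P_r(x)$ for all $r$ and $\tilde x$.
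Thus the map $\cT^{(2)}=(\cT^{(2)}_r)_r$ fits into the commutative diagram
\[
\begin{CD}
M_{8pts} @>{P}>> \PP^{104}\\
@V{p}VV @|\\
B/\Gamma @>{\cT^{(2)}}>> \PP^{104},
\end{CD}
\]
and $p$ is an open embedding with inverse $P^{-1}\circ\cT^{(2)}$.
\item
The forms $\cT^{(2)}_r$ have no common zero, and
$\cT^{(2)}(B/\Gamma)=P(M_{st})$.
\end{enumerate}
\end{theorem}

The proof runs as follows. Poisson summation turns
$|\vartheta_m|^2$ into a sum over a unimodular lattice $L$ over $\Z[i]$.
From this sum we read off that the monodromy permutes the absolute values of
$64$ functions $F_m$, one of which is $\cT_1^{(2)}$, and that all $F_m$
vanish where a factor of $P_1$ vanishes. Hence $\sum_m|F_m/P_1|^2$ is
single-valued, and it is bounded and subharmonic on a general line.
It is therefore constant, and so is each $F_m/P_1$.
The resulting identity $\cT^{(2)}_1=cP_1$ is an equality of functions rather
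than of ratios, so analytic continuation along braids gives the other
$104$ identities with the same constant.
We need only one lattice, and we use no theta transformation formula,
no theta relation and no compactification of $B/\Gamma$.
The uniformization theorem of \cite{DM} enters only in (3).

The lattice, its basis and the characteristics $m_j$ are those of \cite{MT},
and the normalization by $(v,v)$ is that of \cite{MMN};
we prove everything that we use about them.
The idea of proving a Thomae formula by examining confluences of branch
points is classical; see \cite[Chapter IIIa, \S8]{Mu}.
The closest work is that of Nakano \cite{N}. He proves the identity in (2)
by extending the quotient of its two sides across the confluences, and he
also evaluates the constant, which we do not.
His argument takes the theorem of \cite{MT} and the automorphy of the forms
as input, whereas here both are conclusions.
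Lemma \ref{poisson} is a known identity, familiar from
bosonization \cite{AMV}. The $i$-invariant sign functions of
\S\ref{absolute} are studied in \cite{B} for definite lattices.

\begin{notation}\label{notation}
Vectors are columns, although we write them as rows in the text. We put
\[
U=I_2\oplus\begin{pmatrix}0&-1\\-1&0\end{pmatrix}\oplus I_2,\qquad
(v,v')=\tp vUv',\qquad h(v,v')=(v,\overline{v'}).
\]
The hermitian form $h$ on $\C^6$ has signature $(5,1)$. We put $L=\Z[i]^6$,
$\cB=\{v\in\C^6\mid h(v,v)<0\}$ and $B=\cB/\C^\times$, and we write $U(L)$
for the unitary group of $(L,h)$. An automorphic form of weight $k$ is a
$\Gamma$-invariant holomorphic function on $\cB$ which is homogeneous of
degree $-k$. For $v\in\cB$ and $m\in\Z^6$, we put
\begin{gather*}
\tau(v)=i\Bigl(U-\frac{2\,Uv\,\tp vU}{(v,v)}\Bigr),\\
\vartheta_m(v)=\sum_{n\in\Z^6+m/2}
\exp\bigl(\pi i\,\tp n\tau(v)n+\pi i(n,m)\bigr).
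\end{gather*}
These are well defined by Proposition \ref{siegel}, and $\vartheta_m$ is the
theta constant with characteristic $\frac12(m,Um)$. Finally,
\begin{align*}
m_1&=(0,0,0,0,0,0), & m_2&=(0,0,1,1,1,1),\\
m_3&=(1,1,0,0,1,1), & m_4&=(1,1,1,1,0,0).
\end{align*}
\end{notation}

\section{The periods of $C_x$}

\subsection{A unimodular lattice of cycles}\label{lattice}

Let $\rho(z,w)=(z,iw)$, and let $p_j\in C_x$ be the point over $x_j$.
The curves $C_x$ and $C_x/\langle\rho^2\rangle$ have genus $9$ and $3$.
Hence the $(-1)$-eigenspace $V_x$ of $\rho^2$ in $H_1(C_x,\R)$ becomes a
$6$-dimensional complex vector space when we let $i$ act as $\rho$.
The intersection product gives it a hermitian form
\[
h(\gamma,\gamma')
=\tfrac12\bigl(\gamma\cdot\rho\gamma'-i\,(\gamma\cdot\gamma')\bigr).
\]

\begin{definition}
Let $L_x\subset V_x$ be the set of the classes $(1-\rho^2)\alpha$, where
$\alpha$ is an integral $1$-chain whose boundary is an integral combination of
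$p_1-p_2$, $p_3-p_4$, $p_5-p_6$ and $p_7-p_8$.
\end{definition}

The $L_x$ form a local system of $\Z[i]$-modules on $X$.

\begin{proposition}\label{basis}
The module $L_x$ has a basis $a_1,\dots,a_6$ with $(h(a_j,a_k))=U$.
\end{proposition}

\begin{proof}
We may assume that the $x_j$ are real and increasing.
Consider the sheet over $\PP^1\setminus[x_1,x_8]$ on which $w\sim z^2$ at
infinity. Let $\alpha_j$ be the upper bank of $[x_j,x_{j+1}]$ in this sheet,
and put $A_j=(1-\rho^2)\alpha_j$ for $1\le j\le7$.
We have $\arg w=-j\pi/4$ on $\alpha_j$ and $\arg w=j\pi/4$ on the lower bank,
which is therefore $\rho^j\alpha_j$. Thus $\sum_j(1-\rho^j)\alpha_j$ bounds
the sheet. Applying $1-\rho^2$ and dividing by $1-i$, we get
\begin{equation}\label{relation}
A_1+(1+i)A_2+iA_3+A_5+(1+i)A_6+iA_7=0.
\end{equation}
In the local coordinate $w$, the loop $A_j$ passes straight through $p_j$ in
the direction $\exp(-j\pi i/4)$, and through $p_{j+1}$ in the opposite
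direction. Hence $A_j\cdot\rho A_j=2$, $A_j\cdot A_{j+1}=1$ and
$A_j\cdot\rho A_{j+1}=-1$, so that
\begin{equation}\label{gram}
h(A_j,A_j)=1,\quad h(A_j,A_{j+1})=-\tfrac{1+i}2,\quad
h(A_j,A_k)=0\ \ (|j-k|\ge2).
\end{equation}

The points $p_j$, the arcs $\rho^k\alpha_j$ and the four sheets form a cell
decomposition of $C_x$. So in the definition of $L_x$ it suffices to take
$\alpha=\sum_jf_j(\rho)\alpha_j$ with $f_j\in\Z[t]$, and the condition on the
boundary says that $f_j(1)=0$ for even $j$.
Thus $L_x$ is generated by the $A_j$ with $j$ odd and the $(1+i)A_j$ with $j$
even. By \eqref{relation} we may omit $A_7$. This leaves the generators
\[
(d_1,\dots,d_6)=
\bigl(A_1,\ (1+i)A_2,\ iA_3,\ (i-1)A_4,\ -A_5,\ -(1+i)A_6\bigr).
\]
By \eqref{gram}, their Gram matrix is tridiagonal, with diagonal
$(1,2,1,2,1,2)$ and with all entries next to the diagonal equal to $-1$.
It follows that
\[
a_k=d_1+\dots+d_k\ \ (k\le4),\qquad a_5=a_3-d_5,\qquad a_6=a_5-d_6
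\]
are generators with Gram matrix $U$. They are independent since $\det U\neq0$.
\end{proof}

\subsection{The period vector}

We continue the basis $a_1,\dots,a_6$ over $\tilde X$, and use it to identify
$(V_x,L_x,h)$ with $(\C^6,L,h)$ at each point $\tilde x$.
The holomorphic form $\omega=dz/w$ satisfies $\rho^*\omega=-i\omega$, so
its periods are antilinear on $V_x$. We define a holomorphic map
$v:\tilde X\to\C^6$ by
\[
\int_\gamma\omega=h(v(\tilde x),\gamma)\qquad(\gamma\in V_x).
\]
The substitution $(z,w)\mapsto(tz,t^2w)$ shows that $v$ is homogeneous of
degree $-1$ in $x$. The following proposition is standard; compare \cite{DM}.

\begin{proposition}\label{period}
The map $v$ is a submersion from $\tilde X$ to $\cB$, and
\begin{equation}\label{area}
h(v,v)=-8\int_{\C}\prod_{j=1}^8|z-x_j|^{-1/2}\,dS,
\end{equation}
where $dS$ is the Euclidean area element.
\end{proposition}

\begin{proof}
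The periods of $\Re\omega$ and $\Im\omega$ along $\gamma$ are
$-\frac12\rho v\cdot\gamma$ and $-\frac12v\cdot\gamma$. Hence
$\int_{C_x}\Re\omega\wedge\Im\omega=\frac14\rho v\cdot v=-\frac12h(v,v)$,
which is \eqref{area}.

Let $(t_1,\dots,t_8)$ be in the kernel of $dv$. Then
\[
\sum_jt_j\frac{\partial\omega}{\partial x_j}
=\frac14\sum_j\frac{t_j}{z-x_j}\,\omega
\]
has no periods. It is therefore $df$ for a meromorphic function $f$ with
$\rho^*f=-if$, whose poles are at most simple and lie among the $p_j$.
So $fw$ is a polynomial in $z$ of degree at most $2$, and it determines $t$.
The polynomial $z$ does not occur, since $d(z/w)=(-1+O(1/z))\,\omega$ at
infinity. Hence the kernel has dimension at most $2$, and $dv$ has rank $6$.
\end{proof}

A braid $\sigma$ is a covering transformation of
$\tilde X\to X/\mathfrak S_8$. The triple $(C_x,\rho,\omega)$ does not depend
on the order of the $x_j$. Thus $\tilde x$ and $\sigma\tilde x$ give two bases
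of the same space $V_x$, and
\begin{equation}\label{braid}
v(\sigma\tilde x)=g_\sigma v(\tilde x)
\end{equation}
for a constant $h$-unitary matrix $g_\sigma$, the monodromy matrix of $\sigma$.
The group $\Gamma$ consists of the $g_\sigma$ for pure braids $\sigma$.
For such a braid both bases generate $L_x$, so $\Gamma\subset U(L)$.
The class of $v(\tilde x)$ in $B/\Gamma$ is unchanged when $x$ is moved by
projective transformations, because these lift to isomorphisms of the curves
which preserve $\C\omega$. This class is $p(x)$.

\subsection{Confluence of two branch points}

\begin{lemma}\label{confluence}
Let $x^*\in\C^8$ be a point whose only coincidence is $x_j^*=x_k^*$.
We can choose a lift $\tilde x$ of each $x\in X$ near $x^*$, and a vector
$\delta$ with $h(\delta,\delta)=1$, such that as $x\to x^*$ the vector
$v(\tilde x)$ tends to a point of $\cB$ and
\[
h(v(\tilde x),\delta)=O(|x_j-x_k|^{1/2}).
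\]
If $\{j,k\}\in r_1$, then $\delta\in L$.
\end{lemma}

\begin{proof}
We choose the lifts by continuation in the range
$-\pi<\arg(x_k-x_j)\le\pi$. Join the eight points by a simple chain of seven
arcs, of which the first is the segment $[x_j,x_k]$ and the last five avoid a
fixed disc about $x_j^*$. An orientation-preserving homeomorphism of the plane
carries this chain to the one in \S\ref{lattice}. So its arcs give cycles
$A'_1,\dots,A'_7$ which span $V_x$ and satisfy \eqref{relation} and
\eqref{gram}. By \eqref{relation}, the cycles $\delta=A'_1$ and
$A'_3,\dots,A'_7$ form a basis. They move continuously with $x$, so they are
constant vectors of $\C^6$. If $\{j,k\}\in r_1$, then $\delta\in L$ by the
definition of $L_x$.

The periods of $\omega$ along $A'_3,\dots,A'_7$ converge as $x\to x^*$, since
their arcs stay away from $x_j$ and $x_k$. With $z=x_j+t(x_k-x_j)$, the
remaining period is
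\[
\int_\delta\omega=2(x_k-x_j)^{1/2}\int_0^1\bigl(t(t-1)\bigr)^{-1/4}
\prod_{l\ne j,k}(z-x_l)^{-1/4}\,dt=O(|x_j-x_k|^{1/2}).
\]
Hence $v(\tilde x)$ converges. The limit lies in $\cB$ by \eqref{area} and
Fatou's lemma.
\end{proof}

\section{Theta constants of the lattice $L$}

\subsection{The period matrix}

Fix $v\in\cB$. We write $\ell\in\C^6$ as $\ell=\ell_0+\lambda v$ with
$h(\ell_0,v)=0$, and define a positive definite form by
\[
h_v(\ell)=h(\ell_0,\ell_0)-|\lambda|^2h(v,v).
\]

\begin{proposition}\label{siegel}
We have $(v,v)\ne0$. Put $Y=\Im\tau(v)$, and
$\psi(\xi+i\eta)=U\xi+\tau(v)\eta$ for $\xi,\eta\in\R^6$.
Then $Y$ is positive definite, and
\[
\det Y=\frac{h(v,v)^2}{|(v,v)|^2},\qquad
\tp\psi(\ell)\,Y^{-1}\,\overline{\psi(\ell)}=h_v(\ell).
\]
\end{proposition}

\begin{proof}
If $(v,v)=0$, then $v$ and $\bar v$ are $h$-orthogonal negative vectors,
which the signature forbids. By definition
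$U\psi(\ell)=\ell-(\ell-\bar\ell,v)\,v/(v,v)$, that is,
\begin{equation}\label{psi}
U\psi(\ell_0+\lambda v)
=\ell_0-\frac{(\ell_0,v)}{(v,v)}\,v+\bar\lambda\,\frac{h(v,v)}{(v,v)}\,v.
\end{equation}
Computing the real determinant of $\psi$ from its definition and from
\eqref{psi}, we get $|\det Y|=|h(v,v)/(v,v)|^2\ne0$.
Let $H(\zeta,\zeta')=\tp\zeta\,Y^{-1}\overline{\zeta'}$.
Since $\tau(v)$ is symmetric, for $\ell=\xi+i\eta$ and $\ell'=\xi'+i\eta'$
we have
\[
\Im H(\psi(\ell),\psi(\ell'))=(\eta,\xi')-(\xi,\eta')=\Im h(\ell,\ell').
\]
By \eqref{psi} we have $i\psi(\ell)=\psi(i\ell_0-i\lambda v)$. Therefore
\[
H(\psi(\ell),\psi(\ell))=\Im H(i\psi(\ell),\psi(\ell))
=\Im h(i\ell_0-i\lambda v,\ell)=h_v(\ell).
\]
In particular, $Y$ is positive definite.
\end{proof}

\begin{remark}
For $v=v(\tilde x)$, the matrix $\tau(v)$ has the geometric meaning given to
it in \cite{MT}. Indeed, the five forms $\varphi=z^kdz/w^3$ $(0\le k\le4)$
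have $\C$-linear periods on $V_x$, and these vanish at $v$ because
$\omega\wedge\varphi=0$. Hence the periods of these forms and of $\omega$ span
the space of the $\R$-linear maps $V_x\to\C$ which are linear on $v^\perp$ and
antilinear on $\C v$. By \eqref{psi}, the components of
$\ell\mapsto\psi(i\ell)$ are such maps. This map sends $a_j$ to the $j$-th
column of $\tau(v)$, and $b_j=-iUa_j$ to the $j$-th unit vector.
So $\tau(v)$ is the normalized period matrix of $V_x/L_x$, a principally
polarized abelian variety isogenous to the Prym variety of $(C_x,\rho^2)$.
\end{remark}

\subsection{The absolute value of a theta constant}\label{absolute}

\begin{lemma}\label{poisson}
Let $\tau=R+iY$ be in the Siegel upper half space of degree $d$, and let
$m',m''\in\Z^d$. Put
$\vartheta=\sum_{n\in\Z^d+m'/2}\exp(\pi i\,\tp n\tau n+\pi i\,\tp nm'')$. Then
\[
\sqrt{\det 2Y}\,|\vartheta|^2=
\sum_{q,\eta\in\Z^d}(-1)^{\tp q\eta+\tp qm'+\tp\eta m''}
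\exp\Bigl(-\frac\pi2\,\tp(q+\tau\eta)Y^{-1}\overline{(q+\tau\eta)}\Bigr).
\]
\end{lemma}

\begin{proof}
Write the two indices of summation in $\vartheta\bar\vartheta$ as
$s+\eta/2$ and $s-\eta/2$. Then
\[
|\vartheta|^2=\sum_{\eta\in\Z^d}(-1)^{\tp\eta m''}e^{-\frac\pi2\tp\eta Y\eta}
\sum_{s\in\Z^d+(m'+\eta)/2}e^{-2\pi\,\tp sYs+2\pi i\,\tp sR\eta}.
\]
By Poisson summation, the inner sum is
\[
(\det2Y)^{-1/2}\sum_{q\in\Z^d}(-1)^{\tp q(m'+\eta)}
e^{-\frac\pi2\tp(q+R\eta)Y^{-1}(q+R\eta)}.\qedhere
\]
\end{proof}

For $m\in\Z^6$, define $\chi_m:L\to\{\pm1\}$ by
$\chi_m(\xi+i\eta)=(-1)^{(\xi,\eta)+(m,\xi+\eta)}$.
Putting $q=U\xi$ in Lemma \ref{poisson} and using Proposition \ref{siegel},
we obtain the basic identity
\begin{equation}\label{basic}
8\,|h(v,v)|\cdot\Bigl|\frac{\vartheta_m(v)^2}{(v,v)}\Bigr|
=\sum_{\ell\in L}\chi_m(\ell)\,e^{-\pi h_v(\ell)/2}.
\end{equation}

The $64$ functions $\chi_m$, for $m$ modulo $2$, are distinct and satisfy
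\begin{equation}\label{sign}
\chi(\ell+\ell')=\chi(\ell)\chi(\ell')(-1)^{\Im h(\ell,\ell')},\qquad
\chi(i\ell)=\chi(\ell).
\end{equation}
No other function $L\to\{\pm1\}$ does, since the quotient of two solutions is
a character of the group $L/(1-i)L$ of order $64$.
Moreover $(m_3,\xi)\equiv(\xi,\xi)$ modulo $2$ for $\xi\in\Z^6$, and hence
\begin{equation}\label{partner}
\chi_{m+m_3}(\ell)=(-1)^{h(\ell,\ell)}\chi_m(\ell).
\end{equation}

\begin{definition}
For $m\in(\Z/2\Z)^6$ and $v\in\cB$, we put
\[
F_m(v)=\frac{\vartheta_m(v)^2\,\vartheta_{m+m_3}(v)^2}{(v,v)^2}.
\]
\end{definition}

These functions are holomorphic and homogeneous of degree $-4$, and
$F_0=\cT_1^{(2)}$.

\begin{proposition}\label{properties}\leavevmode
\begin{enumerate}
\item
The group $U(L)$ permutes the $64$ functions $|F_m|$.
\item
If $\delta\in L$ and $h(\delta,\delta)=1$, then $F_m(v)/h(v,\delta)^2$ is
holomorphic on $\cB$ for every $m$.
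\item
None of $\vartheta_{m_1},\dots,\vartheta_{m_4}$ vanishes identically on $\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. An element $g\in U(L)$ permutes the solutions of \eqref{sign};
write $\chi_m\circ g=\chi_{m'}$. Since $h_{gv}(g\ell)=h_v(\ell)$,
the identity \eqref{basic} gives
\begin{equation}\label{transform}
\Bigl|\frac{\vartheta_m(gv)^2}{(gv,gv)}\Bigr|
=\Bigl|\frac{\vartheta_{m'}(v)^2}{(v,v)}\Bigr|.
\end{equation}
By \eqref{partner} we also have $\chi_{m+m_3}\circ g=\chi_{m'+m_3}$.
Hence $|F_m(gv)|=|F_{m'}(v)|$.

2. By \eqref{partner}, after exchanging $m$ and $m+m_3$ if necessary, we have
$\chi_m(\delta)=-1$. Suppose that $h(v,\delta)=0$. Then the decomposition
$L=\Z[i]\delta\oplus(L\cap\delta^\perp)$ is orthogonal for both $h$ and $h_v$.
By \eqref{sign}, the sum in \eqref{basic} has the factor
\[
\sum_{a,b\in\Z}(-1)^{ab+a+b}e^{-\pi(a^2+b^2)/2}.
\]
This is the sum of Lemma \ref{poisson} for $d=1$, $\tau=i$ and $m'=m''=1$.
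It is zero, because the terms of $\vartheta$ for $n$ and $-n$ cancel.
Thus $\vartheta_m$ vanishes on the hyperplane $h(v,\delta)=0$, and
$\vartheta_m^2$ is divisible by $h(v,\delta)^2$.

3. For real $v\in\cB$, the matrix $\tau(v)$ is purely imaginary, so
$\vartheta_0(v)>0$. By \eqref{transform}, it suffices to show that
$\chi_{m_1},\dots,\chi_{m_4}$ lie in one orbit of $U(L)$.
Modulo $2$, the $m_j$ form the group generated by $m_2$ and $m_4$, and all
$(m_j,m_k)$ are even. Put $s=n+(1+i)a$, where either $n=m_2$ and $a=a_1$, or
$n=m_4$ and $a=a_6$. Since $(n,n)=(n,a)=0$ and $(a,a)=1$, we have $h(s,s)=2$
and $\chi_{m_j}(s)=-1$ for all $j$. The reflection
$\ell\mapsto\ell-h(\ell,s)s$ therefore lies in $U(L)$.
For $\ell=\xi+i\eta$, the number $\lambda=h(\ell,s)$ is congruent to
$(n,\xi+\eta)$ modulo $1+i$, and $h(\ell,\lambda s)=|\lambda|^2$ is real.
So \eqref{sign} gives
\[
\chi_{m_j}(\ell-\lambda s)=\chi_{m_j}(\ell)\chi_{m_j}(\lambda s)
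=\chi_{m_j}(\ell)(-1)^{\Re\lambda+\Im\lambda}=\chi_{m_j+n}(\ell).\qedhere
\]
\end{proof}

\section{Main Theorem}

\subsection{A Thomae formula for the partition $r_1$}

We use Liouville's theorem in the following form: a bounded subharmonic
function on the complement of a finite set in $\PP^1$ is constant
\cite[\S3.6]{R}.

\begin{theorem}\label{thomae}
For each $m$, there is a constant $c_m$ such that
$F_m(v(\tilde x))=c_mP_1(x)$ on $\tilde X$.
\end{theorem}

\begin{proof}
Put
\[
\phi_m(\tilde x)=\frac{F_m(v(\tilde x))}{P_1(x)},\qquad
u=\sum_{m\in(\Z/2\Z)^6}|\phi_m|^2.
\]
Since $\Gamma\subset U(L)$, Proposition \ref{properties} (1) shows that $u$ is
a single-valued function on $X$. The numerator and the denominator of $\phi_m$
are both homogeneous of degree $4$ in $x$. Hence $u$ is a function on the
complement of the $28$ hyperplanes $x_j=x_k$ in $\PP^7$.

Let $x^*$ lie on exactly one of these hyperplanes, say $x_j=x_k$, and choose
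lifts as in Lemma \ref{confluence}. If $\{j,k\}\notin r_1$, then
$F_m(v(\tilde x))$ is bounded near $x^*$ and $P_1(x^*)\ne0$.
If $\{j,k\}\in r_1$, then $F_m(v(\tilde x))=O(|x_j-x_k|)$ by
Proposition \ref{properties} (2). In both cases, $u$ is bounded near $x^*$.

Consider the lines through a fixed point of the complement which avoid the
pairwise intersections of the hyperplanes. On each of them, $u$ is subharmonic
and bounded outside $28$ points, hence constant. These lines fill a dense
subset of $\PP^7$, so $u$ is constant. Taking the Laplacian on $X$, we get
$\sum_{m,j}|\partial\phi_m/\partial x_j|^2=0$.
\end{proof}

\subsection{The $105$ automorphic forms}

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)} and {\rm(2)}]
By Proposition \ref{period}, the set $v(\tilde X)$ is open in the connected
manifold $\cB$. So a holomorphic function on $\cB$ is determined by its
composite with $v$. Hence $c=c_0$ and $c_{m_2}$ are non-zero by
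Proposition \ref{properties} (3), and $F_{m_2}=(c_{m_2}/c)F_0$.
The square of
$\vartheta_{m_1}\vartheta_{m_2}\vartheta_{m_3}\vartheta_{m_4}/(v,v)^2$
is $F_0F_{m_2}$, so this function is a non-zero constant multiple of $F_0$.

Let $\sigma_r$ be the braid chosen for $r$, so that $g_r=g_{\sigma_r}$ and
$P_1\circ\sigma_r=P_r$. By \eqref{braid} and Theorem \ref{thomae},
\[
\cT^{(2)}_r(v(\tilde x))=F_0(v(\sigma_r\tilde x))
=c\,P_1(\sigma_rx)=c\,P_r(x).
\]
The last term is single-valued on $X$. Hence
$\cT^{(2)}_r(gv)=\cT^{(2)}_r(v)$ for $g\in\Gamma$ and $v\in v(\tilde X)$,
and therefore for all $v\in\cB$. This proves the automorphy and the equality
$\cT^{(2)}\circ p=P$. Finally, $p$ is open by Proposition \ref{period} and
$P$ is an embedding, so $P^{-1}\circ\cT^{(2)}$ is a holomorphic inverse of $p$
on the open set $p(M_{8pts})$.
\end{proof}

It remains to treat the points of $B/\Gamma$ outside $p(M_{8pts})$.
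For this we quote the uniformization theorem.

\begin{theorem}[Deligne--Mostow {\cite[\S10]{DM}}]
The map $p$ extends to a homeomorphism from $M_{st}$ onto $B/\Gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
Let $v^*\in\cB$ correspond to a stable tuple $x^*\in\C^8$.
There are points $\tilde x^{(n)}\in\tilde X$ and scalars $\lambda_n$ such that
$x^{(n)}\to x^*$ and $\lambda_nv(\tilde x^{(n)})\to v^*$.
By \eqref{area} and Fatou's lemma, the $\lambda_n$ are bounded, and we may
assume that they converge to some $\lambda$. By (2) and homogeneity,
\[
\lambda^4\,\cT^{(2)}_r(v^*)=c\,P_r(x^*)\qquad\text{for all }r.
\]
List the coordinates of $x^*$ so that equal ones are consecutive, and pair the
$j$-th with the $(j+4)$-th. For this partition $P_r(x^*)\ne0$.
Hence $\cT^{(2)}(v^*)$ is defined and equals $P(x^*)$.
\end{proof}

\begin{remark}
We compare the normalizations; nothing above depends on this.
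Up to the scalars $\langle i\rangle$, which fix our forms, $\Gamma$ is the
congruence subgroup $\Gamma(1+i)$ of \cite{MT}; see \cite{MY}.
In \cite{MT}, the translate by $g=g_\sigma$ is normalized with the Siegel
automorphy factor in place of $(gv,gv)/(v,v)$. The squares of these two
factors differ by the sign of the permutation of $\sigma$
(\cite[Lemma 1 and Proposition 2]{MMN}, as recalled in \cite[\S2]{N}).
Every partition is obtained from $r_1$ by an even permutation. For such
representatives, the forms of \cite[Theorem 6.4]{MT} are our $\cT_r^{(2)}$
multiplied by the common factor $(v,v)^2$.
\end{remark}

\begin{remark}
The formula for the square roots, which is the last result of \cite{MT},
follows in the same way. Put
$\cT_1(v)=\vartheta_{m_1}(v)\vartheta_{m_3}(v)/(v,v)$, and fix a branch $Q_1$
of $\sqrt{P_1}$ on $\tilde X$. Theorem \ref{thomae} gives
$\cT_1(v(\tilde x))=\sqrt c\,Q_1(\tilde x)$ for one choice of $\sqrt c$.
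By \eqref{braid}, we then have
$\cT_1(g_rv(\tilde x))=\sqrt c\,Q_1(\sigma_r\tilde x)$ for all $r$.
\end{remark}

\end{document}
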